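\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pEmb}{p\textsc{-Emb}}
\newcommand{\W}{\textup{W}[1]}
\newcommand{\cls}{\mathcal}
\newcommand{\B}{\mathfrak B}

\title{Grids and Walls Are Hard to Embed,\\ Approximately and under Every Subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chen, Grohe and Lin proved that it is $\W$-hard to decide whether a graph contains a given grid or wall. We strengthen this in two directions.

First, it is $\W$-hard to distinguish $N$-vertex graphs that contain a grid on $N^{1-\varepsilon}$ vertices from graphs that contain no $(k\times k)$-grid, and likewise for walls. As a consequence, a large and sparsely attached piece of a grid or wall makes a pattern hard, whatever the rest of the pattern is. Second, the embedding problem is $\W$-hard for every recursively enumerable class of subdivided grids or walls of unbounded treewidth, with no restriction on the lengths of the paths.
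\end{abstract}

\section{Introduction}
An \emph{embedding} of a graph $G$ into a graph $H$ is an injective map from $V(G)$ to $V(H)$ that sends edges to edges. For a class $\cls K$ of graphs, $\pEmb(\cls K)$ is the problem of deciding whether a \emph{pattern} $G\in\cls K$ embeds into a \emph{target} $H$, with parameter $|G|$. It is fixed-parameter tractable when $\cls K$ has bounded treewidth~\cite{pv,ayz}, and Grohe~\cite{gro} conjectured that it is $\W$-hard for all other classes. Lin~\cite{lin} proved hardness for complete bipartite graphs. Chen, Grohe and Lin~\cite{cgl} proved it for grids and for walls.

The proofs in~\cite{cgl} use the pattern as a whole. They count the disjoint $4$-cycles of the grid and locate the $5$-cycles on the boundary of the wall. They therefore do not apply if the target is promised to contain a much larger grid, if the grid is only part of the pattern, or if its edges are replaced by paths. The last case matters because the Excluded Grid Theorem~\cite{rs} provides \emph{subdivided} walls as subgraphs, with no control over the path lengths.

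\subsection*{Our contribution}
We treat all three situations. Let $\Lambda$ be the square or the hexagonal lattice, and let $\Lambda_n$ be its $(n\times n)$-piece (see Section~\ref{sec:pre}). In the square case $\Lambda_n$ is the $(n\times n)$-grid. In the hexagonal case it contains, and is contained in, an elementary wall of side $\Theta(n)$.

\begin{theorem}\label{thm:gap}
Let $\varepsilon>0$, and let $g$ be computable with $g(k)\ge k$. Given an $N$-vertex graph $H$ and a parameter $k$, it is $\W$-hard to distinguish the following cases.
\begin{itemize}
\item $\Lambda_m$ embeds into $H$ for some $m$ with $m\ge g(k)$ and $m^2\ge N^{1-\varepsilon}$.
\item $\Lambda_k$ does not embed into $H$.
\end{itemize}
Under the Exponential Time Hypothesis, no algorithm distinguishes them in time $f(k)N^{o(k)}$ for a computable $f$.
\end{theorem}

So, unless $\textup{FPT}=\W$, the largest grid in a graph has no fpt-approximation with any ratio. The exponent is optimal up to a constant factor, since $\Lambda_k$ can be found in time $f(k)N^{O(k)}$~\cite{ayz}. For cliques and bicliques, inapproximability with any ratio was shown in~\cite{cck} under the stronger hypothesis Gap-ETH.

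A \emph{$k$-patch} of a graph $G$ is a set $U\subseteq V(G)$ such that $G[U]$ is isomorphic to a subgraph of $\Lambda$ and contains more than $|N(U)|$ disjoint copies of $\Lambda_k$. Here $N(U)$ is the set of vertices outside $U$ with a neighbor in $U$.

\begin{theorem}\label{thm:patch}
Let $\cls K$ be recursively enumerable. If for every $k$ some graph in $\cls K$ has a $k$-patch, then $\pEmb(\cls K)$ is $\W$-hard.
\end{theorem}

For instance, suppose that $G$ contains $\Lambda_n$ with $n\ge20k^2$, and that all further edges avoid the vertices off its boundary layer. Then these vertices form a $k$-patch. This covers the grids and walls of~\cite{cgl}, toroidal and cylindrical grids, and grids with arbitrary graphs glued to their boundary.

\begin{theorem}\label{thm:sub}
Let $\cls K$ be a recursively enumerable class of subdivided grids or subdivided walls. If $\cls K$ has unbounded treewidth, then $\pEmb(\cls K)$ is $\W$-hard.
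\end{theorem}

No closure property of $\cls K$ is assumed. Each edge may be subdivided any number of times, including zero.

Our targets are variants of the product graphs of~\cite{cgl}, and for Theorem~\ref{thm:gap} in the square case we use their periodic gadget. The new point there is that this gadget is rigid locally. Theorem~\ref{thm:sub} needs a different argument, because a long path of the pattern can zigzag through the part of the target that encodes the instance. We show that an embedding is close to a symmetry of the lattice, remove this symmetry by iterating the embedding, and then recover the encoded part step by step. The basic step adapts Ne\v set\v ril's theorem that a locally injective endomorphism of a finite connected graph is an automorphism~\cite{nes}.

\subsection*{Organization of the paper}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:til} encodes cliques as tilings, and Section~\ref{sec:lab} defines the targets. Theorems~\ref{thm:gap} and~\ref{thm:patch} are proved in Section~\ref{sec:gap}, and Theorem~\ref{thm:sub} in Section~\ref{sec:sub}. Section~\ref{sec:con} says what we have not proved.

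\section{Preliminaries}\label{sec:pre}
We use the same coordinates for both lattices. For $(i,j)\in\mathbb Z^2$ the \emph{cell} $(i,j)$ consists of vertices $a_{i,j}$ and $b_{i,j}$, and $b_{i,j}$ is adjacent to $a_{i+1,j}$ and to $a_{i,j+1}$. In the square lattice $a_{i,j}=b_{i,j}=(i,j)$. In the hexagonal lattice $a_{i,j}$ and $b_{i,j}$ are distinct and adjacent. The graph $\Lambda_n$ is induced by the cells in $[n]^2$. The faces of $\Lambda$ are called \emph{bricks}. They are the cycles
\[
\beta(i,j):\quad b_{i,j},\ a_{i+1,j},\ b_{i+1,j},\ a_{i+1,j+1},\ b_{i,j+1},\ a_{i,j+1}.
\]
Transposition of the coordinates is an automorphism of $\Lambda$. So is the point reflection $(i,j)\mapsto(-i,-j)$, which exchanges $a$ and $b$.

Automorphisms of $\Lambda$ are Euclidean isometries of its regular drawing. The translations form a subgroup of index at most $12$, and the twelfth power of any automorphism is a translation. Every isomorphism between two faces extends to a unique automorphism. This gives the following fact, which also holds for the triangular lattice.
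\begin{itemize}
\item[(L)] Consider a set of faces that is connected through shared edges. Suppose a map sends each of them isomorphically onto a face, and sends faces sharing an edge to distinct faces. Then it agrees on the whole set with one automorphism.
\end{itemize}

The \emph{elementary $(s\times t)$-wall} consists of $t$ rows of $s$ hexagonal bricks, shifted alternately left and right by half a brick. A \emph{subdivided} $(s\times t)$-grid or wall is obtained from the grid or the elementary wall by suppressing the vertices of degree $2$ and then subdividing edges arbitrarily. Its treewidth is $O(\min\{s,t\})$.

For parameterized complexity we refer to~\cite{cyg}. We use that $k$-\textsc{Clique} is $\W$-hard and, under the Exponential Time Hypothesis, has no $f(k)n^{o(k)}$ algorithm.

\section{From Cliques to Tilings}\label{sec:til}
Let $(H,k)$ be an instance of \textsc{Clique}, and let $Q$ be a square or hexagonal lattice. We use a periodic form of Marx's Grid Tiling encoding (see~\cite{cyg}). A \emph{tiling} of a set $S\subseteq V(Q)$ assigns to each vertex of $S$ a pair $(x,y)\in V(H)^2$, subject to two conditions.
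\begin{itemize}
\item In the cell $(i,j)$ we have $x=y$ if $i\equiv j\pmod k$, and $xy\in E(H)$ otherwise.
\item Adjacent vertices of $S$ have the same $x$ if their cells are in the same column, and the same $y$ if their cells are in the same row.
\end{itemize}

\begin{lemma}\label{lem:til}
If $H$ has a $k$-clique, then $V(Q)$ has a tiling. If a block of $k\times k$ consecutive cells has a tiling, then $H$ has a $k$-clique.
\end{lemma}
\begin{proof}
Given a clique $v_0,\dots,v_{k-1}$, assign $(v_{i\bmod k},v_{j\bmod k})$ to the cell $(i,j)$.

Conversely, in a tiling of a block, column $i$ has a constant first entry $x_i$ and row $j$ has a constant second entry $y_j$. For every column $i$ exactly one row $j(i)$ of the block is congruent to $i$, and $y_{j(i)}=x_i$. For $i\ne i'$ the cell $(i,j(i'))$ shows that $x_ix_{i'}\in E(H)$.
\end{proof}

\section{Labelings and Doors}\label{sec:lab}
\begin{definition}
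A \emph{labeling} of a graph $G$ assigns to every vertex $w$ a set $S(w)\subseteq V(Q)$ of size at most $3$. The \emph{product graph} $P$ has as vertices the pairs $(w,\alpha)$, where $w\in V(G)$ and $\alpha$ is a tiling of $S(w)$. Two vertices $(w,\alpha)$ and $(w',\alpha')$ are adjacent if $ww'\in E(G)$ and $\alpha,\alpha'$ agree on $S(w)\cap S(w')$.

We put $\pi(w,\alpha)=w$ and say that $(w,\alpha)$ lies \emph{over} $w$. A vertex $w$ is a \emph{frame vertex} if $S(w)=\emptyset$. It is a \emph{door} if $S(w')\not\subseteq S(w)$ for some neighbor $w'$.
\end{definition}

The graph $P$ can be computed in polynomial time, and $\pi$ is a homomorphism from $P$ to $G$. Exactly one vertex of $P$ lies over a frame vertex, and we identify the two.

\begin{lemma}\label{lem:prod}
\begin{enumerate}
\item[(a)] If $H$ has a $k$-clique, then $G$ embeds into $P$.
\item[(b)] If $w$ is not a door, then every vertex over $w$ has exactly one neighbor over each neighbor of $w$.
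\item[(c)] If all labels along a path of $P$ contain $q$, then all its vertices give $q$ the same value.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take a tiling $\alpha$ of $V(Q)$ and map $w$ to $(w,\alpha|_{S(w)})$. For (b), the only neighbor of $(w,\alpha)$ over $w'$ is $(w',\alpha|_{S(w')})$. Part (c) holds by definition.
\end{proof}

\section{Grids and Walls}\label{sec:gap}
Both Theorem~\ref{thm:gap} and Theorem~\ref{thm:patch} follow from the next lemma.

\begin{lemma}\label{lem:gap}
There is a constant $c$ with the following property. Given $(H,k)$ and $m$, one can compute in time polynomial in $|H|$ and $m$ a graph $P$ with at most $2m^2|V(H)|^4$ vertices such that
\begin{itemize}
\item if $H$ has a $k$-clique, then $\Lambda_m$ embeds into $P$;
\item if $\Lambda_{ck}$ embeds into $P$, then $H$ has a $k$-clique.
\end{itemize}
\end{lemma}

For each lattice we choose a sublattice $Q$ inside $\Lambda$ and a labeling of $\Lambda_m$ by sets of size at most $2$. Every vertex $q$ of $Q$ has the label $\{q\}$, and every edge $qq'$ of $Q$ is represented by a common neighbor of $q$ and $q'$ with the label $\{q,q'\}$. The first assertion is then Lemma~\ref{lem:prod}(a).

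For the second, let $f$ embed $\Lambda_{ck}$ into $P$ and put $\varphi=\pi\circ f$. We show that, outside a margin of constant width, $\varphi$ agrees with an automorphism $\gamma$ of $\Lambda$. Then $f\circ\gamma^{-1}$ selects one vertex over each vertex of a region of radius $\Omega(ck)$, and preserves edges. For large $c$ this gives a tiling of a $(k\times k)$-block of $Q$, and Lemma~\ref{lem:til} applies.

\subsection{The rigidity of grids}
The vertices with two even coordinates are frame vertices. The vertices with two odd coordinates form $Q$, a square lattice with spacing $2$. Every other vertex is a \emph{link} and is labeled by its two neighbors in $Q$. Links are not doors, and they form one side of the bipartition of $\Lambda$. So one side of $\Lambda_{ck}$ is mapped over links.

Let $u$ be a vertex of degree $4$ on that side. By Lemma~\ref{lem:prod}(b), two neighbors of $u$ are mapped to frame vertices, and the other two are mapped over the ends $q,q'$ of an edge of $Q$. A vertex over $q$ and a vertex over $q'$ have at most one common neighbor in $P$. Two neighbors of $u$ that are not opposite have two common neighbors. Hence the two neighbors mapped over $Q$ are opposite, and so are the two mapped to frame vertices.

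It follows that, away from the boundary, the vertices mapped to frame vertices form a coset of $2\mathbb Z^2$. On this coset $\varphi$ is injective and sends consecutive points to consecutive points of $2\mathbb Z^2$. By (L) it agrees there with an automorphism $\gamma$ of $\Lambda$. The midpoint of two consecutive points is mapped to the unique common neighbor of their images. The same holds for each remaining vertex, which is the midpoint of two such midpoints. So $\varphi$ agrees with $\gamma$.

\subsection{The rigidity of walls}
The $b$-vertices form a triangular lattice, in which two of them are adjacent if they have a common neighbor. Call a triangle \emph{marked} if it is the neighborhood of an $a$-vertex. Every edge of the triangular lattice lies in one marked and one unmarked triangle.

Let $b_{i,j}$ be a frame vertex if $i\equiv j\pmod3$. Every triangle then contains exactly one frame vertex, and the other $b$-vertices induce a hexagonal lattice $Q$. Label each $a$-vertex by its two neighbors in $Q$. The $a$-vertices are not doors.

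After a point reflection of $\Lambda_{ck}$, we may assume that $\varphi$ maps $a$-vertices to $a$-vertices. By Lemma~\ref{lem:prod}(b), $\varphi$ maps marked triangles onto marked triangles, away from the boundary. Let $uvw$ be an unmarked triangle. Each of its edges lies in a marked triangle, so its image is a triangle, and we may assume that $\varphi(u)$ is a frame vertex. Let $u'vw$ be the marked triangle on $vw$.

If the image of $uvw$ were marked, it would equal the image of $u'vw$. Then $\varphi(u')=\varphi(u)$, and so $f(u')=f(u)$, which is impossible. Thus unmarked triangles are mapped onto unmarked triangles. By (L), $\varphi$ agrees with an automorphism on the $b$-vertices, and hence on the $a$-vertices too. This completes the proof of Lemma~\ref{lem:gap}.

\subsection{Approximation and patches}
\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $n=|V(H)|$. Apply Lemma~\ref{lem:gap} with $m=\max\{g(ck),(2n^4)^{\lceil1/\varepsilon\rceil}\}$, and output $P$ with the parameter $ck$. The number $N$ of vertices of $P$ is at most $m^{2+\varepsilon}$, so $m^2\ge N^{1-\varepsilon}$. The new parameter is linear in $k$, and $N\le(g(ck)\,n)^{O(1)}$. Both assertions follow.
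\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patch}]
Given $(H,k)$, enumerate $\cls K$ until a graph $G$ with a $ck$-patch $U$ appears. Choose $m$ such that $G[U]$ embeds into $\Lambda_m$, and let $P$ be given by Lemma~\ref{lem:gap}. Form $P'$ from the disjoint union of $G-U$ and $P$ by joining every vertex of $N(U)$ to every vertex of $P$. If $H$ has a $k$-clique, then $G$ embeds into $P'$.

Suppose that $H$ has none. Let $\tau(F)$ be the least number of vertices that meet all copies of $\Lambda_{ck}$ in a graph $F$, and put $G'=G-U-N(U)$. The graph $\Lambda_{ck}$ is connected and does not embed into $P$. Hence
\[
\tau(P')\le\tau(G')+|N(U)|<\tau(G')+\tau(G[U])\le\tau(G).
\]
As $\tau$ is monotone under taking subgraphs, $G$ does not embed into $P'$.
\end{proof}

\section{Subdivided Grids and Walls}\label{sec:sub}
Fix $k$ and put $\kappa=k+1$. Let $G$ be a subdivided $(s\times t)$-grid or wall, where $\min\{s,t\}$ exceeds a computable bound depending only on $k$. We construct a labeling of $G$ such that $G$ embeds into $P$ only if $H$ has a $k$-clique.

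A \emph{junction} is a vertex of $G$ of degree at least $3$, and we identify it with its vertex in $\Lambda$. A \emph{thread} is a path between two junctions with no junction inside. From now on two junctions are called \emph{neighbors} if a thread joins them, and $N(\cdot)$ refers to this relation. Let $\B$ be the set of \emph{full} bricks, that is, bricks of the grid or wall all of whose vertices are junctions. For an absolute constant $c_0$ the following hold.
\begin{itemize}
\item[(G1)] If $m\le\min\{s,t\}/c_0$ junctions are deleted, then some component of the remaining junctions misses at most $c_0m^2$ junctions. The same holds for $\B$, where bricks are adjacent if they share an edge. Indeed, the rows and columns that avoid the deleted elements form a connected set.
\item[(G2)] Among the cycles of $G$ that have as many junctions as a brick of $\Lambda$ has vertices, all but $c_0$ are full bricks. Exceptions occur only at the corners: a grid has no other suppressed vertices, and along a side of a wall a cycle around two or more bricks still has at least eight junctions.
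\item[(G3)] A nontrivial translation of $\Lambda$ moves at least $\min\{s,t\}/c_0$ bricks out of $\B$, namely one from each of its orbits that meets $\B$.
\end{itemize}

\subsection{Sites}
\begin{definition}
A \emph{site} consists of a choice of cell coordinates on $\Lambda$ and an even number $D\ge200$. Its \emph{area}, the cells in $[-D,(\kappa+1)D]^2$, must be covered by full bricks, and it must be of one of two kinds.
\begin{itemize}
\item \emph{Short:} all threads in the area have length at most $2$.
\item \emph{Long:} for all $0\le p,p'<\kappa$, the thread from $b_{pD+D/2,\,p'D}$ to $a_{pD+D/2,\,p'D+1}$ has length at least $3$. These threads are called \emph{special}.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:site}
There is a computable $r=r(k)$ such that every disc of radius $r$ covered by full bricks contains the area of a site.
\end{lemma}
\begin{proof}
Cut the central part of the disc into boxes of $M\times M$ cells, where $M=200(\kappa+3)$. If some box has no thread of length at least $3$, it contains a short site with $D=200$.

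Otherwise color each box by the position within it of one such thread. By Gallai's theorem~\cite{grs}, every coloring of a sufficiently large square of $\mathbb Z^2$ with a given number of colors contains a monochromatic homothetic copy of $\{-2\kappa,\dots,2\kappa\}^2$. The required size can be computed by exhaustive search. We obtain a thread $e$ and a bounded multiple $D$ of $M$ such that all translates of $e$ by $D(p,p')$ with $|p|,|p'|\le2\kappa$ have length at least $3$.

The lattice is edge-transitive, and in cell coordinates the linear part of an automorphism has entries in $\{-1,0,1\}$. So we can choose coordinates in which $e$ joins $b_{D/2,0}$ to $a_{D/2,1}$, and this gives a long site.
\end{proof}

Given a site, let $Q$ be the square lattice and $Q_0=\{0,\dots,\kappa\}^2$. For $q\in Q_0$ put
\[
S_q=\{q,\ q-(1,0),\ q-(0,1)\}\cap Q_0 .
\]
The \emph{crossing} $q$ is the cell $Dq$. A \emph{comb} is the path of $G$ that joins two consecutive crossings along a row or a column. Let $X$ consist of the junctions in crossings and on combs. A \emph{tooth} is a thread with exactly one end in $X$. We label $G$ as follows.
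\begin{itemize}
\item The $b$-vertex of the crossing $q$ gets $\{q\}$. In the hexagonal case its $a$-vertex gets $S_q$.
\item The inner junctions of the two combs to the left of and below the crossing $q$ get $S_q$.
\item Junctions outside $X$ get $\emptyset$.
\item An inner vertex of a thread gets the union of the labels of the two ends. There is one exception: on a special thread, the inner vertex next to the end outside $X$ gets $\emptyset$.
\end{itemize}
Every door is the $b$-vertex of a crossing, the outer end of a nonspecial tooth, or the exceptional vertex of a special thread. In particular, the vertices over the other inner vertices of threads have degree $2$ in $P$. This has the following consequence for an embedding $h$ and a thread $e$ whose ends have degree at least $3$ in the domain of $h$.
\begin{itemize}
\item[(T)] Once $h(e)$ enters a nonspecial thread $e'$, it runs through all of $e'$. If $h(e)$ starts along $e'$, then $e$ is at least as long as $e'$, with equality only if $\pi\circ h$ maps $e$ onto $e'$. A special thread entered from $X$ is followed at least up to its door.
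\end{itemize}

We now choose the site. Let $K$ bound the number of doors for all sites given by Lemma~\ref{lem:site}, and put
\[
K_1=c_0K^2,\qquad K'=6K_1+c_0,\qquad K_2=K'+c_0K'^2 .
\]
For $0\le l\le12K_2$, the $l$-th \emph{ring} of a site consists of the bricks $\beta(i,j)$ such that $(i,j)$ has $\ell_\infty$-distance between $10l+1$ and $10l+10$ from the area. Choose $\rho$ such that, for a site in a disc of radius $r$, all rings lie in the concentric disc of radius $\rho$. All these numbers depend only on $k$.

Let $\cls G$ be the set of automorphisms $\gamma$ of $\Lambda$ with $|\gamma\B\setminus\B|\le12K_2$. By (G3), we may assume that every nontrivial translation moves more than $24K_2$ bricks out of $\B$. Then no two elements of $\cls G$ differ by a translation, so $|\cls G|\le12$.

Each nonidentity element of $\cls G$ is a rotation by at least $60^\circ$, a reflection or a glide reflection. It therefore moves every point by at least the distance of that point from some fixed line. Since $G$ is large, there are $K_1+1$ disjoint discs of radius $\rho$, covered by full bricks, whose centers are at distance more than $2\rho$ from all these lines. Each nonidentity element of $\cls G$ maps each of these discs to a disc disjoint from it.

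Take a site in the central part of each disc. Among these sites choose one whose shortest comb is as long as possible, and let $\lambda$ be that length. The graph $P$ is the product graph for the labeling given by this site.

\subsection{Pinning a ring}
\begin{lemma}\label{lem:ring}
Suppose that $G$ embeds into $P$. Then there is a ring $A$ with the following property. If $\Delta$ is the subgraph of $G$ formed by $A$ and everything it encloses, then some embedding $f$ of $\Delta$ into $P$ satisfies $\pi(f(u))=u$ for all junctions $u$ of $A$.
\end{lemma}
\begin{proof}
Let $h$ embed $G$ into $P$, and put $\varphi=\pi\circ h$. At most $K$ vertices are mapped to doors that are frame vertices. For each of them, delete it if it is a junction, and otherwise delete one end of its thread. By (G1) there is a connected subgraph $G_0$, consisting of all but at most $K_1$ junctions and the threads between them, whose image avoids these doors. Then either all of $G_0$ is mapped to frame vertices, or none of it is.

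\medskip\noindent\emph{Claim 1. All of $G_0$ is mapped to frame vertices.}

Suppose that none of it is. One of the $K_1+1$ discs has all its junctions in $G_0$, and its site has a comb of length at most $\lambda$. Let $u_1,\dots,u_4$ be consecutive inner junctions of that comb. The path $u_1\dots u_4$ is shorter than $\lambda$.

If some $u_i$ were mapped over an inner junction of a comb, then by Lemma~\ref{lem:prod}(b) one of its threads would enter a tooth. By (T) it would reach a frame vertex. So all $u_i$ are mapped over crossings. The image of the path cannot enter a tooth either, and it is too short to traverse a comb. Hence it stays over a single crossing.

Over a crossing, $P$ consists of isolated vertices in the square case. In the hexagonal case it consists of subdivided stars, with centers over the $b$-vertex and leaves over the $a$-vertex. In neither case does a path contain four vertices over junctions. \hfill$\dashv$

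\medskip
Thus $\varphi$ is injective on $G_0$. Its image there avoids doors, so it sends junctions to junctions. At most $K_1$ junctions are not images of junctions of $G_0$. A thread of $G_0$ that is not mapped onto a single thread passes through one of them, so there are at most $K_1$ such threads.

By (G2), all but at most $K'$ full bricks therefore lie in $G_0$ and are mapped, thread by thread, onto full bricks. By (G1) and (L) there are a set $\B_0\subseteq\B$ with $|\B\setminus\B_0|\le K_2$ and an automorphism $\gamma$ of $\Lambda$ such that $\varphi$ agrees with $\gamma$ on $\B_0$ and $\gamma\B_0\subseteq\B$.

It follows that $|\gamma^j\B\setminus\B|\le jK_2$, so $\gamma^j\in\cls G$ for $j\le12$. The translation $\gamma^{12}$ must then be the identity. Let $d\le12$ be the order of $\gamma$.

Follow the $12K_2+1$ disjoint rings under $\gamma^0,\dots,\gamma^{11}$. At each step, at most $K_2$ of those still contained in $\B$ meet $\B\setminus\B_0$, and the others are mapped into $\B$ again. So some ring $A$ satisfies $\gamma^jA\subseteq\B_0$ for all $j$. Let $\Delta_j$ be the subgraph of $G$ formed by $\gamma^jA$ and everything it encloses, so that $\Delta_0=\Delta$.

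\medskip\noindent\emph{Claim 2. $\varphi(\Delta_j)\subseteq\Delta_{j+1}$.}

Let $C$ be a cycle that runs around the middle of $\gamma^jA$. Its image consists of frame vertices, and $h(C)$ uses all of them. Every component of the inside of $C$ contains the beginning of a thread of $\gamma^jA$, and this thread is mapped to the inside of $\varphi(C)$. By injectivity of $h$, the image of the component cannot cross $\varphi(C)$. The rest of $\Delta_j$ lies in $\gamma^jA$. \hfill$\dashv$

\medskip
For $0<j<d$ the graph $\Delta_j$ is disjoint from $\Delta$, by the choice of the discs. So it consists of frame vertices, and $\varphi$ is injective on $\Delta_{j-1}$. Hence $f=h\circ\varphi^{d-1}$ is injective on $\Delta$. On $A$, the map $\pi\circ f=\varphi^d$ agrees with $\gamma^d$, which is the identity.
\end{proof}

\subsection{Pinning the combs}
\begin{lemma}\label{lem:local}
If $f$ is as in Lemma~\ref{lem:ring}, then $H$ has a $k$-clique.
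\end{lemma}
\begin{proof}
Put $\psi=\pi\circ f$. A set $Y$ of junctions is \emph{invariant} if $\psi(Y)=Y$, and $u$ is \emph{fixed} if $\psi(u)=u$. Invariant sets are unions of cycles of $\psi$, so they are closed under intersection and difference. A cell or brick is fixed if all its junctions are. A junction is \emph{free} if it is not a door.

We use three rules. They are applied only away from the outer boundary of $\Delta$. An end of a special thread is used as a free junction only after that thread has been shown to be mapped onto itself.

\medskip\noindent(R1) \emph{Let $Y$ be an invariant set of free junctions. Then every thread with an end in $Y$ is mapped onto a thread. The set $N(Y)$ is invariant, and so is $Y\cap N(Z)$ for every invariant $Z$.}

Consider the pairs $(u,e)$ with $u\in Y$ and $e$ a thread at $u$. Send $(u,e)$ to $(\psi(u),e')$, where $f(e)$ starts along $e'$. By Lemma~\ref{lem:prod}(b) this map is injective, hence a permutation. By (T) it never increases length, so it preserves length. Thus $e$ is mapped onto $e'$, and the other statements follow.

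We name two special cases. \emph{Forcing:} if all but one of the neighbors of a fixed free junction are fixed, then so is the last. \emph{Meeting:} if all but one of the common neighbors of two fixed free junctions are fixed, then so is the last.

\medskip\noindent(R2) \emph{Let $v$ be the outer end of exactly one tooth $vx$, which is not special. If $v$ and all its neighbors other than $x$ are fixed, then the tooth is mapped onto itself.}

If the image of the tooth started along another thread $vw$, it would reach the frame vertex $w=f(w)$, contrary to injectivity. So it starts along the tooth, and (T) applies.

\medskip
Call a junction $u$ \emph{deep} if all junctions at distance at most $1$ (square case) or $2$ (hexagonal case) from $u$ in $\Lambda$ are free.

\medskip\noindent(R3) \emph{If $u$ is deep and one brick through $u$ is fixed, then all bricks through $u$ are fixed.}

By (R1), this ball around $u$ is invariant, and $\psi$ induces an automorphism of the graph formed by the edges of $\Lambda$ that meet it. So $\psi$ permutes the bricks through $u$. Consecutive ones share an edge, and each edge lies in only two bricks.

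\medskip
A \emph{field} is a square $[pD,(p+1)D]\times[p'D,(p'+1)D]$ with $0\le p<\kappa$ and $-1\le p'<\kappa$. Within a field we use coordinates in $[0,D]^2$. The only possible doors among the junctions in $[1,D-1]^2$ are
\[
a_{i,1},\qquad a_{1,i},\qquad b_{i,D-1},\qquad b_{D-1,i}.
\]
So all junctions in $[3,D-3]^2$ are deep. Call a field \emph{pinned} if some brick through one of these junctions is fixed. The fields with $p'=-1$ are pinned, by (R3) applied along paths from the ring $A$.

\medskip\noindent\emph{Claim 1. In a pinned field, the cells in $[2,D-2]^2$ are fixed. The cells $(i,1)$ are fixed for $3\le i\le D-3$, and in the hexagonal case for $2\le i\le D-2$. The same holds along the other three sides.}

By (R3), all bricks $\beta(i,j)$ with $2\le i,j\le D-3$ are fixed. They cover $[2,D-2]^2$, except for $a_{2,2}$ and $b_{D-2,D-2}$ in the hexagonal case, which follow by forcing. By symmetry it remains to treat the bottom side. In the square case $(i,2)$ forces $(i,1)$.

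In the hexagonal case $a_{i,2}$ forces $b_{i,1}$ for $3\le i\le D-2$. Meeting gives $a_{i,1}$ for $4\le i\le D-2$, and $b_{3,1}$ forces $a_{3,1}$. Next, $N(a_{2,2})\setminus\{b_{2,2}\}=\{b_{1,2},b_{2,1}\}$ is an invariant set of free junctions. Only $b_{2,1}$ in it is a neighbor of $a_{3,1}$. So $b_{2,1}$ is fixed, and it forces $a_{2,1}$. \hfill$\dashv$

\medskip\noindent\emph{Claim 2. The field above a pinned field is pinned.}

Use the coordinates of the upper field, and put $z=D/2$. By Claim~1 and (R2), applied to $b_{i,-1}$, the junctions $a_{i,0}$ are fixed for $4\le i\le D-4$. In the hexagonal case meeting gives the junctions $b_{i,0}$ between them.

Suppose that the site is long. By (R1) and (R2), the nonspecial threads at $b_{z,0}$ are mapped onto themselves. So the image of the special thread starts along that thread, passes its door, and ends one step later. The only neighbor of the door with degree at least $3$ is $a_{z,1}$, because the thread has length at least $3$. Hence the special thread is mapped onto itself.

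For both kinds of site, $b_{i,0}$ now forces $a_{i,1}$ for $5\le i\le D-5$. We next show that
\begin{equation}\label{eq:seed}
\begin{aligned}
&(z-1,2),\ (z,2),\ (z+1,2)\text{ are fixed}&&\text{(square case)},\\
&b_{z-1,1},\ b_{z,1}\text{ are fixed}&&\text{(hexagonal case)}.
\end{aligned}
\end{equation}

\emph{Long site.} Here $a_{z,1}$ is free. In the square case it forces $(z,2)$. Then $\{(z-1,2),(z+1,2),(z,3)\}$ is an invariant set of free junctions. The fixed junction $(z\pm1,1)$ is a neighbor of only $(z\pm1,2)$ in this set, so (R1) gives \eqref{eq:seed}. In the hexagonal case $\{b_{z-1,1},b_{z,1}\}$ is an invariant set of free junctions, and only $b_{z,1}$ is a neighbor of $a_{z+1,1}$.

\emph{Short site.} Let $W$ consist of the free junctions in $[z-3,z+3]\times[1,4]$ and the threads between them. It is connected and lies within distance $50$ of $a_{z,1}$ in $G$. So $\psi(W)$ also lies within that distance. The only doors in this range are of the form $a_{i,1}$ or $b_{i,-1}$, and all of them are fixed. Therefore $f(W)$ avoids them, and either all of $W$ is mapped to frame vertices or none of it is.

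In the latter case $a_{z,3}$ would be mapped over an inner junction of a comb. One of its threads, all of which lie in $W$, would then follow a tooth to a door. This is impossible, so $W$ is mapped to frame vertices.

For $|i-z|\le1$, the threads from $a_{i,1}$ to $W$ meet no other door under $f$, so they too are mapped to frame vertices. Their images cannot start along a thread that leads to another fixed door. Hence they start along these same threads, in some order. The length argument of (R1) shows that the set of neighbors of $a_{i,1}$ in $W$ is invariant. This set is $\{(i,2)\}$ in the square case and $\{b_{i-1,1},b_{i,1}\}$ in the hexagonal case. Again \eqref{eq:seed} follows.

\smallskip
We finish the claim from \eqref{eq:seed}. In the square case $(z,2)$ forces $(z,3)$, and meeting gives $(z+1,3)$. So $\beta(z,2)$ is fixed. In the hexagonal case $b_{z-1,1}$ and $b_{z,1}$ force $a_{z-1,2}$ and $a_{z,2}$, and meeting gives $b_{z-1,2}$. So $\beta(z-1,1)$ is fixed. As $b_{z-1,2}$ is deep, (R3) gives a fixed brick through $a_{z-1,3}$. \hfill$\dashv$

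\medskip
By induction all fields are pinned. Consider a crossing $q\in\{1,\dots,k\}^2$ and move the origin to it. The middle parts of its four combs are fixed, by (R2) and meeting as in Claim~2. Forcing continues along a comb as long as the outer ends of the teeth are fixed, and Claim~1 says how far this is.

In the square case forcing reaches $(2,0)$. Meeting, applied to $(2,0)$ and $(2,\pm2)$, gives $(2,\pm1)$. Then $(2,0)$ forces $(1,0)$. The other three combs are symmetric. Finally, $(0,0)$ is the only common neighbor of $(1,0)$ and $(-1,0)$, so it is fixed.

In the hexagonal case forcing reaches $b_{1,0}$ and $b_{0,1}$, and meeting gives $a_{1,1}$. Then $b_{1,0}$ and $b_{0,1}$ force $a_{1,0}$ and $a_{0,1}$, and meeting gives $b_{0,0}$. By point reflection, the other two combs and $a_{0,0}$ are fixed as well.

For $q\in\{1,\dots,k\}^2$ let $\alpha(q)$ be the value that $f$ gives to $q$ at the $b$-vertex of the crossing $q$. Let $q'$ be the left or lower neighbor of $q$ in this block. Consider the path along the comb between the $b$-vertices of the two crossings. All its junctions are fixed and its inner junctions are free. So (R1) shows that it is mapped onto itself. Its inner vertices all have the label $S_q$, which contains $q$ and $q'$. By Lemma~\ref{lem:prod}(c), $\alpha(q)$ and $\alpha(q')$ belong to one tiling of $S_q$. Thus $\alpha$ is a tiling of the block, and Lemma~\ref{lem:til} gives a $k$-clique.
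\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Given $(H,k)$, enumerate $\cls K$ until a subdivided $(s\times t)$-grid or wall $G$ with sufficiently large $\min\{s,t\}$ appears. One exists because $\cls K$ has unbounded treewidth. Find the site by exhaustive search. The time for all this depends only on $k$. Output $(G,P)$. By Lemmas~\ref{lem:prod}(a), \ref{lem:ring} and~\ref{lem:local}, $G$ embeds into $P$ if and only if $H$ has a $k$-clique.
\end{proof}

\section{Conclusions}\label{sec:con}
The hardness of embedding grids and walls survives a gap of $N^{1-\varepsilon}$ against a constant, arbitrary additions along the boundary of the pattern, and arbitrary subdivision of its edges.

We do not decide Grohe's conjecture. In particular, we have not proved it for all classes of bounded degree. Nor do we have a common generalization of Theorems~\ref{thm:patch} and~\ref{thm:sub}, in which a subdivided wall is attached to an arbitrary graph. The obstacle is Lemma~\ref{lem:ring}: a general pattern can have many approximate symmetries, whereas a grid or wall has at most twelve. Finally, the use of Gallai's theorem means that Theorem~\ref{thm:sub} gives only a very weak lower bound on the exponent. We do not know whether every subdivided $(k\times k)$-wall requires time $n^{\Omega(k)}$.

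\end{document}
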